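\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage{titlesec}
\titleformat*{\section}{\large\scshape}
\titleformat{\subsection}[runin]{\normalsize\bfseries}{\thesubsection}{5pt}{}[.]
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\Cc}{C^\infty_{\mathrm{c}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dV}{\,\mathrm{d}V}
\DeclareMathOperator{\scal}{scal}
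\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\divg}{div}

\title{The localized positive mass theorem\\ and square-integrable harmonic spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cecchini and Zeidler proved that an asymptotically Euclidean end of negative mass cannot be continued as a complete spin manifold of non-negative scalar curvature beyond a distance $R$ determined by the end. We give a short proof of this theorem. It uses one orthogonal projection in $L^2$ and one cut-off function, and needs no Callias operator, boundary value problem, Fredholm theory or weighted Sobolev space. Together with the Hardy inequality, the argument also gives an explicit bound for $R$ and the rigidity statement for manifolds with arbitrary ends.
\end{abstract}

\section{Introduction and main results}

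By the positive mass theorem, a complete asymptotically Euclidean manifold of non-negative scalar curvature has non-negative ADM-mass. The first proofs are due to Schoen and Yau~\cite{SY79}, who used minimal hypersurfaces, and to Witten~\cite{Witten}, who used spinors; see also~\cite{PT,Bartnik}. The work of Schoen and Yau on conformally flat manifolds~\cite{SY88} raised the question whether it suffices that one end is asymptotically Euclidean, the others being merely complete. Bartnik and Chru\'sciel~\cite{BC03,BC05} showed that it does if the manifold is spin. For results without the spin condition, see \cite{LUY,LLU,Zhu} in dimensions at most seven and the recent preprints \cite{BHHSZ,BW} in higher dimensions.

Cecchini and Zeidler discovered that the hypotheses are needed only within a bounded distance of the chosen end. Our purpose is to give a simpler proof of their theorem. Manifolds are smooth, of dimension $n\geq 3$ and without boundary. Ends and their mass $\mass(\E,g)$ are defined in Section~\ref{ss:ends}, with the same fall-off conditions as in~\cite{CZ}.

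\begin{defi}\label{defi:extension}
Let $(\E,g)$ be an asymptotically Euclidean end and let $R>0$. An \emph{$R$-extension} of $(\E,g)$ is a Riemannian manifold $(M,g)$ having $(\E,g)$ as an open subset, such that the set $\U=\{p\in M\mid \dist(p,\E)<R\}$ has the following properties:
\begin{enumerate}[label=\upshape(\alph*),itemsep=0pt]
\item the closure of $\U$ in $M$ is a complete metric space;
\item $\scal_g\geq 0$ on $\U$;
\item $\U$ admits a spin structure.
\end{enumerate}
\end{defi}

\begin{thmx}[{\cite[Theorem~A]{CZ}}]\label{thm:A}
For every asymptotically Euclidean end $(\E,g)$ of negative mass, there is a number $R=R(\E,g)>0$ such that $(\E,g)$ has no $R$-extension.
\end{thmx}

The proof in \cite{CZ} truncates $M$ along a hypersurface and adds to the Dirac operator a potential which grows fast enough to dominate the mean curvature of the new boundary. The resulting Callias operator, with a chiral boundary condition, is shown to be Fredholm on weighted Sobolev spaces and is then inverted by means of a weighted Poincar\'e inequality. Potentials are also the localizing device in the later spinorial papers \cite{CW,CLZ,Wang}. For $n\leq 7$, Lee, Lesourd and Unger~\cite[Corollary~1.6]{LLU} proved the theorem without condition~(c). Their proof combines conformal deformations with the shielding theorem of Lesourd, Unger and Yau~\cite{LUY}, which rests on $\mu$-bubbles.

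We work with the ordinary Dirac operator $D$ on the open manifold $\U$, and we do not solve Witten's equation. Let $\xi$ be a spinor which is supported in $\E$ and constant near infinity. Witten's identity bounds $-\mass(\E,g)$ by a multiple of $\|D(\xi+v)\|^2$ for each compactly supported $v$. The infimum of these numbers is $\|w\|^2$, where $w$ is the projection of $D\xi$ to the $L^2$-harmonic spinors on $\U$. A cut-off function shows that $\|\nabla w\|_{L^2(\E)}\leq\|w\|/R$. Since $\E$ carries no non-zero parallel $L^2$-spinor, this forces $w$ to be small when $R$ is large. The only input from elliptic theory is interior regularity.

The ingredients are classical. Cut-off functions were used by Gromov and Lawson~\cite{GL} to show that $L^2$-harmonic spinors are parallel on complete manifolds of non-negative scalar curvature. The vanishing of such spinors is a standard way to obtain surjectivity of $D$ in Witten's proof, see \cite{BC03,BC05} and \cite[Chapter~5]{Lee}, and that argument is the closest precursor of ours. Duality arguments of this kind also underlie H\"ormander's $L^2$-method; see \cite{JZ} for Dirac operators. What we add is the observation that on an incomplete manifold, where surjectivity may fail, the same cut-off bounds the obstruction in terms of $\E$ and $R$ alone.

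As in \cite[Theorem~B]{CZ}, the method also yields the theorem of Bartnik and Chru\'sciel, including the case of equality.

\begin{thmx}[{\cite[Theorem~11.2]{BC03}}]\label{thm:B}
An asymptotically Euclidean end $\E$ of a complete connected spin manifold $(M,g)$ with $\scal_g\geq0$ has non-negative mass. The mass vanishes only if $(M,g)$ is isometric to $\R^n$.
\end{thmx}

No explicit value of $R$ is given in \cite{CZ}. For $n\leq7$, it is known from \cite[Corollary~1.6]{LLU} that $R$ can be chosen in terms of the mass and a weighted Sobolev norm of the metric. Our proof leads to an explicit inequality in every dimension. To state it, fix asymptotically Euclidean coordinates $x$ and a radius $r$ such that $\E$ contains the region $\E_r=\{|x|\geq r\}$ and
\begin{equation}\label{eq:r}
\tfrac12\,\delta\leq g\leq 2\,\delta\qquad\text{on }\E_r,
\end{equation}
where $\delta$ is the Euclidean metric. We write $\partial g$ for the array $(\partial_kg_{ij})$, and $C_n$ for positive constants that depend only on $n$.

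\begin{thmx}\label{thm:C}
If an asymptotically Euclidean end $(\E,g)$ has an $R$-extension, then
\[
\mass(\E,g)\geq -C_n\left(\frac{r^n}{R^2}+\int_{|x|\geq r}\frac{|x|^2}{|x|^2+R^2}\,|\partial g|^2\,\dd x\right).
\]
\end{thmx}

\begin{corx}\label{cor:D}
Suppose that $m=\mass(\E,g)<0$ and that $|\partial g|\leq A|x|^{-\tau-1}$ on $\E_r$, where $\frac{n-2}{2}<\tau<\frac n2$. Then Theorem~\ref{thm:A} holds with
\[
R=C(n,\tau)\,\max\left\{\left(\frac{r^n}{|m|}\right)^{1/2},\ \left(\frac{A^2}{|m|}\right)^{1/(2\tau-n+2)}\right\}.
\]
\end{corx}

The condition $\tau<n/2$ can always be arranged by lowering $\tau$. The paper \cite{CZ} also contains separate estimates under a uniformly positive lower bound for the scalar curvature \cite[Theorem~C and Corollary~D]{CZ}. We do not reprove those.

Section~\ref{sec:prelim} collects the standard background, including a proof of Witten's identity. The proof of Theorem~\ref{thm:A} occupies Section~\ref{sec:A}. The remaining statements are derived in Section~\ref{sec:explicit}.

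\section{Spinors on asymptotically Euclidean ends}\label{sec:prelim}

Nothing in this section is new. We include the short proofs so that the paper can be read on its own.

\subsection{Ends and their neighborhoods}\label{ss:ends}
We use the following conventions.

\begin{defi}
An \emph{asymptotically Euclidean end} is a Riemannian manifold $(\E,g)$ with $\scal_g\in L^1(\E)$ which has a global chart $x\colon\E\to\{x\in\R^n\mid |x|>d\}$, $d>0$, in which
\[
|g_{ij}-\delta_{ij}|+\rho\,|\partial g_{ij}|+\rho^2|\partial^2g_{ij}|\leq C\rho^{-\tau},\qquad \rho\coloneqq|x|,
\]
for some $C>0$ and $\tau>\frac{n-2}{2}$. With $\omega_{n-1}$ the volume of the unit sphere in $\R^n$ and $\dd\bar S$ the Euclidean area element, its \emph{mass} is
\[
\mass(\E,g)=\frac1{2(n-1)\omega_{n-1}}\lim_{t\to\infty}\int_{\rho=t}\sum_{i,j}(\partial_jg_{ij}-\partial_ig_{jj})\frac{x^i}{\rho}\,\dd\bar S .
\]
\end{defi}

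From now on we fix the end, the chart, and a radius $r>d$ satisfying \eqref{eq:r}. Note that $\E$ is connected, simply connected and of infinite volume, and that $|\partial g|\in L^2(\E_r)$.

\begin{lem}\label{lem:metric}
Let $M$ be an $R$-extension of $\E$.
\begin{enumerate}[label=\upshape(\roman*),itemsep=0pt]
\item The set $\E_r$ is closed in $M$.
\item If $K\subset\E$ is compact and $0<t<R$, then $\{p\in M\mid\dist(p,K)\leq t\}$ is a compact subset of $\U$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The annulus $\{r\leq\rho\leq r+2\}$ is compact. By \eqref{eq:r}, a curve of length at most one which starts in $\{\rho\geq r+2\}$ stays in $\E$. So every limit point of $\E_r$ lies in $\E$, and hence in $\E_r$.

(ii) A unit speed geodesic starting in $K$ stays in $\U$ up to time $t$ as long as it is defined. By completeness of $\overline{\U}$, it is defined on all of $[0,t]$. The usual proof of the Hopf--Rinow theorem \cite[Chapter~7, Theorem~2.8]{doCarmo} now shows that any point at distance at most $t$ from $q\in K$ is joined to $q$ by a minimizing geodesic. Thus our set is the image of the compact set $\{X\in TM|_K\mid |X|\leq t\}$ under the exponential map.
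\end{proof}

\subsection{The Dirac operator}
On a Riemannian spin manifold, let $S$ be the complex spinor bundle, $c$ the Clifford multiplication and $D=\sum_ic(e_i)\nabla_{e_i}$ the Dirac operator. We denote the $L^2$-product by $(\cdot,\cdot)$ and the $L^2$-norm by $\|\cdot\|$. The operator $D$ is formally self-adjoint, it satisfies $D(fu)=fDu+c(\dd f)u$ for functions $f$, and the Schr\"odinger--Lichnerowicz formula
\begin{equation}\label{eq:SL}
D^2=\nabla^*\nabla+\tfrac14\scal_g
\end{equation}
holds. Both $D$ and $\nabla^*\nabla$ are elliptic, so distributional solutions of $Du=0$ or of $\nabla u=0$ are smooth. For all of this, see \cite[Chapters~II and~III]{LM}.

\subsection{Witten's identity}
The orthonormal frame $e_i=\sum_j(g^{-1/2})_{ij}\partial_j$ defines a spin structure on $\E$ and trivializes its spinor bundle. Let $\xi_0$ be a spinor of norm one which is constant in this trivialization. With $c_i=c(e_i)$ and $\gamma_{jkl}=g(\nabla_{e_j}e_k,e_l)$, we have
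\begin{equation}\label{eq:connection}
\nabla_{e_j}\xi_0=\tfrac14\sum_{k\neq l}\gamma_{jkl}\,c_kc_l\,\xi_0,
\qquad
\gamma_{jkl}=\tfrac12(\partial_kg_{jl}-\partial_lg_{jk})+O(\rho^{-2\tau-1})
\end{equation}
as $\rho\to\infty$, and $|\gamma_{jkl}|\leq C_n|\partial g|$ on $\E_r$ by \eqref{eq:r}. Fix once and for all a smooth function $\chi\colon\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and put
\[
\xi\coloneqq\chi(\rho/r)\,\xi_0 .
\]
This spinor is supported in $\E_r$, where it satisfies
\begin{equation}\label{eq:xi}
|\nabla\xi|+|D\xi|\leq C_n\left(r^{-1}\mathbf 1_{\{\rho\leq2r\}}+|\partial g|\right).
\end{equation}
In particular, $\nabla\xi$ and $D\xi$ are square-integrable.

Now let $M$ be an $R$-extension. The set $\U$ is connected, so we may orient it compatibly with $\E$. As $\E$ is simply connected, any spin structure on $\U$ then restricts to the one chosen above, up to isomorphism. We may therefore regard $S|_\E$ and $\xi$ as objects which do not depend on $M$. By Lemma~\ref{lem:metric}(i), the extension of $\xi$ by zero is smooth on $\U$.

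\begin{lem}[Witten's identity \cite{Witten,PT,Bartnik}]\label{lem:witten}
Let $a_n=\frac{n-1}{2}\omega_{n-1}$. For every $v\in\Cc(\U,S)$, the spinor $u=\xi+v$ satisfies
\begin{equation}\label{eq:witten}
\int_\U\left(|\nabla u|^2+\tfrac14\scal_g|u|^2-|Du|^2\right)\dV=a_n\,\mass(\E,g).
\end{equation}
\end{lem}

\begin{proof}
After integration by parts, the integrals for $\xi+v$ and for $\xi$ differ by
\[
\Real\bigl((\nabla^*\nabla+\tfrac14\scal_g-D^2)(2\xi+v),\,v\bigr),
\]
which is zero by \eqref{eq:SL}. So let $u=\xi$. Again by \eqref{eq:SL}, the integrand is the divergence of the vector field $X=\sum_iX^ie_i$ with $X^i=\Real\langle\xi,\nabla_{e_i}\xi+c_iD\xi\rangle$, which is supported in $\E_r$. For $\rho>2r$,
\[
X^i=\tfrac14\sum_{j\neq i}\sum_{k\neq l}\gamma_{jkl}\Real\langle\xi_0,c_ic_jc_kc_l\,\xi_0\rangle .
\]
A term with exactly three distinct indices vanishes, because the Clifford product is then skew-Hermitian. The terms with four distinct indices sum to $O(\rho^{-2\tau-1})$ by \eqref{eq:connection}, because $c_jc_kc_l$ is then alternating in $j,k,l$ while $g$ is symmetric. The terms with $\{k,l\}=\{i,j\}$ sum to $\frac12\sum_j\gamma_{jji}$. Hence
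\[
X^i=\tfrac14\sum_j(\partial_jg_{ij}-\partial_ig_{jj})+O(\rho^{-2\tau-1}).
\]
Since $2\tau+1>n-1$, the flux of $X$ through $\{\rho=t\}$ tends to $a_n\mass(\E,g)$ as $t\to\infty$. The divergence theorem gives \eqref{eq:witten}.
\end{proof}

\section{Extensions of an end of negative mass}\label{sec:A}

Theorem~\ref{thm:A} rests on two estimates for a single spinor.

\begin{prop}\label{prop:w}
Let $M$ be an $R$-extension of $\E$, and let $w$ be the orthogonal projection of $D\xi$ to the orthogonal complement of $D(\Cc(\U,S))$ in $L^2(\U,S)$. Then $w$ is smooth, and
\begin{gather}
-a_n\,\mass(\E,g)\leq\|w\|^2=(w,D\xi),\label{eq:lower}\\
\|\nabla w\|_{L^2(\E)}\leq\|w\|/R.\label{eq:upper}
\end{gather}
\end{prop}

\begin{proof}
By the definition of $w$, we have $\|w\|^2=(w,D\xi)$ and
\begin{equation}\label{eq:inf}
\|w\|=\inf\bigl\{\|D(\xi+v)\|\bigm| v\in\Cc(\U,S)\bigr\}.
\end{equation}
Since $\scal_g\geq0$ on $\U$, Lemma~\ref{lem:witten} gives $-a_n\mass(\E,g)\leq\|D(\xi+v)\|^2$ for all such $v$. This proves \eqref{eq:lower}.

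Being orthogonal to $D(\Cc(\U,S))$, the spinor $w$ solves $Dw=0$ on $\U$ in the sense of distributions, so it is smooth. Let $K\subset\E$ be a compact coordinate annulus, let $0<t<R$, and put
\[
f=\max\{0,\,1-\dist(\cdot,K)/t\}.
\]
By Lemma~\ref{lem:metric}(ii), $fw$ is a Lipschitz spinor with compact support in $\U$. Formula \eqref{eq:SL} gives $\|\nabla v\|\leq\|Dv\|$ for $v\in\Cc(\U,S)$, and by approximation in $H^1$ also for $v=fw$. Therefore
\[
\|\nabla w\|_{L^2(K)}\leq\|\nabla(fw)\|\leq\|D(fw)\|=\|c(\dd f)w\|\leq\|w\|/t .
\]
Letting $t\to R$ and letting $K$ exhaust $\E$, we obtain \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The spinors $\nabla^*\alpha$ with $\alpha\in\Cc(\E,T^*\E\otimes S)$ are dense in $L^2(\E,S)$. Indeed, an $L^2$-spinor orthogonal to all of them is parallel. Its norm is then constant, and hence zero because $\E$ has infinite volume.

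Put $\mu=(-a_n\mass(\E,g))^{1/2}>0$. Choose first $\alpha$ and then $R>0$ such that
\[
\|D\xi-\nabla^*\alpha\|\leq\mu/3\qquad\text{and}\qquad\|\alpha\|/R\leq\mu/3 .
\]
These choices involve only $(\E,g)$. If there were an $R$-extension, the spinor $w$ of Proposition~\ref{prop:w} would satisfy
\[
\|w\|^2=(w,D\xi-\nabla^*\alpha)+(\nabla w,\alpha)\leq\left(\frac\mu3+\frac{\|\alpha\|}{R}\right)\|w\|\leq\frac{2\mu}{3}\|w\|
\]
by \eqref{eq:upper}. But $\|w\|\geq\mu$ by \eqref{eq:lower}, a contradiction.
\end{proof}

\section{Explicit distance estimates and rigidity}\label{sec:explicit}

The choice of $\alpha$ is the only step above which is not quantitative. We now replace it by the classical Hardy inequality, which on an exterior region requires no condition at the inner boundary.

\begin{lem}\label{lem:hardy}
If $s$ is a smooth spinor on $\E_r$ with $s/\rho\in L^2(\E_r,S)$, then
\[
\|s/\rho\|_{L^2(\E_r)}^2\leq h_n\|\nabla s\|_{L^2(\E_r)}^2,\qquad h_n\coloneqq\frac{2^{n+3}}{(n-2)^2}.
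\]
\end{lem}

\begin{proof}
Along a coordinate ray, put $I=\int_r^\infty|s|^2\rho^{n-3}\,\dd\rho$ and $J=\int_r^\infty|\nabla_{\partial_\rho}s|^2\rho^{n-1}\,\dd\rho$. For almost every ray $I$ is finite, and then $\liminf_{T\to\infty}T^{n-2}|s(T)|^2=0$. In the integration by parts
\[
(n-2)\int_r^T|s|^2\rho^{n-3}\,\dd\rho=\Bigl[\rho^{n-2}|s|^2\Bigr]_r^T-2\int_r^T\Real\langle s,\nabla_{\partial_\rho}s\rangle\rho^{n-2}\,\dd\rho ,
\]
the boundary term at $r$ is non-positive. Thus $(n-2)I\leq2\sqrt{IJ}$, that is, $I\leq4J/(n-2)^2$. Now integrate over all rays, and use that $|\partial_\rho|_g^2\leq2$ and $2^{-n/2}\dd x\leq\dd V\leq2^{n/2}\dd x$ by \eqref{eq:r}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $w$ be as in Proposition~\ref{prop:w}. By Lemma~\ref{lem:hardy} and \eqref{eq:upper},
\[
\int_{\E_r}\frac{\rho^2+R^2}{\rho^2}\,|w|^2\dV\leq(1+h_n)\|w\|^2 .
\]
Since $D\xi$ is supported in $\E_r$, the Cauchy--Schwarz inequality applied to $\|w\|^2=(w,D\xi)$ yields
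\begin{equation}\label{eq:explicit}
\|w\|^2\leq(1+h_n)\int_{\E_r}\frac{\rho^2}{\rho^2+R^2}\,|D\xi|^2\dV .
\end{equation}
Insert \eqref{eq:xi}. Its first term contributes at most $C_nr^n/R^2$, and its second term contributes at most $C_n$ times the integral in the statement. The theorem now follows from \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
The integral in Theorem~\ref{thm:C} is at most
\[
A^2\omega_{n-1}\int_0^\infty\frac{\rho^{n-1-2\tau}}{\rho^2+R^2}\,\dd\rho=A^2R^{-(2\tau-n+2)}\,\omega_{n-1}\int_0^\infty\frac{t^{n-1-2\tau}}{t^2+1}\,\dd t ,
\]
and the last integral converges because $n-2<2\tau<n$. If $C(n,\tau)$ is large enough, an $R$-extension would therefore give $|m|\leq|m|/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The manifold $M$ is an $R$-extension for every $R$, so $\mass(\E,g)\geq0$ by Theorem~\ref{thm:A}.

Suppose that $\mass(\E,g)=0$, and fix a spin structure on $M$. The right-hand side of \eqref{eq:explicit} tends to zero as $R\to\infty$, by dominated convergence. Hence \eqref{eq:inf} provides $v_k\in\Cc(M,S)$ with $\|D(\xi+v_k)\|\to0$, and \eqref{eq:witten} gives $\|\nabla(\xi+v_k)\|\to0$. In particular, $\nabla v_k$ is a Cauchy sequence in $L^2(M)$. By Lemma~\ref{lem:hardy}, $v_k/\rho$ is a Cauchy sequence in $L^2(\E_r)$.

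Fix a small ball $B\subset\E_r$. On any bounded connected smooth domain $\Omega\subset M$ containing $B$, the ordinary Poincar\'e inequality for the function $|s|$, together with $\bigl|\dd|s|\bigr|\leq|\nabla s|$, gives
\[
\|s\|_{L^2(\Omega)}\leq C_\Omega\left(\|\nabla s\|_{L^2(\Omega)}+\|s\|_{L^2(B)}\right)
\]
for all smooth spinors $s$ on $M$. So $v_k$ converges in $H^1_{\mathrm{loc}}(M,S)$ to a spinor $v$ such that $v/\rho\in L^2(\E_r,S)$ and $\xi+v$ is parallel. As $\xi/\rho\notin L^2(\E_r,S)$, we have $\xi+v\neq0$.

The rest is standard. A connected manifold with a non-zero parallel spinor is Ricci-flat. For fixed $p\in\E$, we have $\dist(p,x)\leq(1+o(1))|x|$ and $\dd V=(1+o(1))\,\dd x$ as $|x|\to\infty$ in $\E$. Thus the asymptotic volume ratio of $M$ is at least one. By the equality case of the Bishop--Gromov theorem, $M$ is isometric to $\R^n$.
\end{proof}

\end{document}
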